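\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\dd}{\mathrm d}
\newcommand{\err}{\operatorname{err}}
\newcommand{\rate}{\operatorname{rate}}
\newcommand{\law}{\operatorname{law}}

\begin{document}

\title[Non-Anticipating Deterministic Thinning]{Exact and Non-Anticipating Deterministic Thinning of Hawkes Processes and General Stationary Point Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A stationary marked point process whose stochastic intensity is bounded below can be thinned to a Poisson process by tossing a biased coin at each event. We prove that the coins are unnecessary. There is a deterministic, time-homogeneous rule that accepts or rejects each event when it occurs, using only its mark and the preceding events, and whose output is exactly Poisson. The output rate equals the lower bound on the intensity. Unless the input is itself that Poisson process, the rule can also give the accepted events independent uniform labels. No mixing or moment assumption is needed. The deterministic thinnings of Ball and of Holroyd, Lyons and Soo require a Poisson input and look into the future. For multivariate Hawkes processes we obtain independent Poisson streams at the base rates, and we show that no thinning of any kind achieves a larger total rate.
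\end{abstract}

\maketitle

\section{Introduction}

Thinning is the basic device for turning one stream of events into another. If a stream has stochastic intensity $\lambda(t)\geqslant\mu$, and an event at time $t$ is retained with probability $\mu/\lambda(t)$, then the retained events form a Poisson process of rate $\mu$. This principle underlies standard simulation algorithms \cite{LS79,O81} and the stochastic declustering of earthquake catalogues \cite{ZOV02}. It consumes a supply of independent coins.

Can the stream supply its own coins? Ball \cite{B05} proved that a Poisson process on the line can be thinned to one of lower rate by a deterministic map that commutes with time shifts. Holroyd, Lyons and Soo \cite{HLS11} extended this to $\R^d$ and made the rejected points Poisson as well. Both constructions decide the fate of a point after inspecting a window that contains later points. Both also rely on the independence properties of a Poisson input. This leaves two questions, and we have found no answer to either in the literature. Can each decision be taken at the moment the event occurs? And can a self-exciting process be thinned deterministically to an exact Poisson process? The second question is a mathematical form of the declustering problem of seismology. There, deterministic window rules go back to \cite{GK74}, and their output fails tests of the Poisson hypothesis \cite{LS12}.

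In this paper we answer both questions affirmatively, with a single rule (Theorem~\ref{thm:main}). The input is any stationary marked point process whose intensity dominates a constant one. The output is Poisson with exactly that constant intensity. Outside a trivial case, the rule also produces independent uniform labels. These can drive a further thinning, which gives many non-Poisson outputs too.

The difficulty is that someone who watches the input can predict every decision. The output can therefore be Poisson only with respect to its own history, and the randomness must come from the rejected events. Those events also influence the future intensity of the input, so they are not independent coins. Our proof has three steps. First, on a window that starts long after a restart, we replace the coins by a suitably chosen function of the past. This changes the law of the output only slightly. Second, we remove the remaining error exactly. The correction alters the conditional law from which it is computed, so we obtain it as a fixed point of a monotone map. Third, we repeat these steps on longer and longer time scales and show that the decisions converge.

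Our work is connected to three lines of research. The first concerns monotone factors. Besides \cite{B05,HLS11}, it includes thinning in finite volume \cite{AHS11}, thickening \cite{GP13}, and monotone maps between i.i.d.\ sequences \cite{B05b,QS16,S17}. The idea of harvesting randomness from discarded points is taken from \cite{B05,HLS11}. The second is the coding theory of stationary processes. Approximating a factor by couplings with exact marginals is the method of Burton and Rothstein \cite{BR77}, also used in \cite{QS16}. Codes that depend only on the past, without a thinning constraint, were constructed by Ornstein and Weiss \cite{OW75}. The third is information theory: our first step is a random hashing argument of the kind used in \cite{W75,BBR88}.

Section~\ref{sec:model} sets up the model and the randomized procedures that we approximate by deterministic ones. Section~\ref{sec:hash} replaces the coins, and Section~\ref{sec:fix} constructs the correction. Section~\ref{sec:conv} proves the main theorem, Section~\ref{sec:appl} gives applications, and Section~\ref{sec:concl} concludes. Two auxiliary proofs are in the Appendix.

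\section{Model and Randomized Thinning}\label{sec:model}

\subsection{Sources and deterministic rules}

Let $E$ be a standard Borel space, and let $\nu$ be a measure on $E$ with mass $m\in(0,\infty)$. A \emph{configuration} is a subset of $\R\times E$ with distinct time coordinates and finitely many points in each bounded time interval. We write $\omega_I$ for the part of $\omega$ with times in $I$, and $\theta_s\omega=\{(t-s,x):(t,x)\in\omega\}$. The \emph{past at time $t$} is $\omega^t:=(\theta_t\omega)_{(-\infty,0)}$.

\begin{definition}[\textsc{Source}]
A stationary random configuration $N$ is a \emph{$\nu$-source} if, for some Borel function $\psi$ with values in $[1,\infty)$, the process $\lambda(t,x):=\psi(N^t,x)$ is its stochastic intensity. That is,
\[
\E\sum_{(t,x)\in N}H(t,x)=\E\iint H(t,x)\lambda(t,x)\,\nu(\dd x)\,\dd t
\]
for every $H\geqslant0$ that is predictable in the natural filtration of $N$. The source is \emph{strict} if $\int_0^\infty\int_E(\lambda-1)\,\dd\nu\,\dd t=\infty$ almost surely.
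\end{definition}

An ergodic source is strict unless $\lambda=1$ almost everywhere, in which case it is a Poisson process with mean measure $\dd t\,\nu(\dd x)$.

\begin{remark}\label{rem:version}
Suppose that $N$ is stationary with finite mean rate, and that it has an intensity $\geqslant1$ in some larger filtration. Then it is a $\nu$-source. Indeed, the finite measure
\[
C(B):=\E\,\#\{(t,x)\in N_{(0,1]}:(N^t,x)\in B\}
\]
has a density $\psi\geqslant1$ with respect to $\law(N^0)\otimes\nu$. By Campbell's formula, $\psi(N^t,x)$ is the intensity in the natural filtration.
\end{remark}

\begin{example}[\textsc{Hawkes}]\label{ex:hawkes}
Let $E=\{1,\dots,d\}$ and $\nu(\{i\})=\mu_i>0$. Suppose that events of type $i$ occur at rate
\[
\mu_i+\sum_{j=1}^d\int_{(-\infty,t)}B_{ij}(s)\,g_{ij}(t-s)\,N_j(\dd s).
\]
Here $g_{ij}\geqslant0$, and the jump sizes $B_{ij}(s)$ are independent copies of non-negative variables $B_{ij}$. Assume that the matrix $(\E[B_{ij}]\int g_{ij})_{i,j}$ has spectral radius less than one. By Remark~\ref{rem:version}, the stationary process of times and types is a $\nu$-source; the jump sizes need not be observed. The same holds for any stationary non-linear Hawkes process of finite mean rate whose rate functions are bounded below by the $\mu_i$.
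\end{example}

\begin{definition}[\textsc{Deterministic rule}]
A \emph{deterministic rule} with label set $L$ is a Borel map $\varphi$ from pairs (past, mark) to $L\cup\{\dagger\}$, where $\dagger$ means rejection. Its output is
\[
\varphi[N]:=\{(t,x,\varphi(N^t,x)):(t,x)\in N,\ \varphi(N^t,x)\ne\dagger\}.
\]
\end{definition}

Such a rule commutes with time shifts and does not look into the future.

\subsection{Randomized rules and schemes}

Fix a $\nu$-source with law $\PP$. Until Theorem~\ref{thm:main}, the label set is $L=\{0,1\}^k$, with its uniform distribution $\dd l$. Let $\Pi_I$ be the law of the Poisson process on $I\times E\times L$ with mean measure $\dd t\,\nu(\dd x)\,\dd l$. In Sections~\ref{sec:model}--\ref{sec:conv}, a labelled process is called \emph{Poisson} only if it has this mean measure.

Give each point of $N$ an independent \emph{coin} $z=(z_1,z_2,\dots)$, uniform on $[0,1]^{\mathbb N}$. Let $\cG_t$ be generated by the points and coins up to time $t$. As in the usual Poisson embedding \cite{O81,BM96}, the \emph{height} of a point $(t,x)$ is $z_1\lambda(t,x)$. The points of height at most $\Lambda$ have $\cG$-intensity $\lambda\wedge\Lambda$.

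\begin{definition}[\textsc{Rule}]
A \emph{rule} rejects or labels each point $(t,x)$ with $t>0$. The decision is a Borel function of $t$, $x$, $N_{(-\infty,t)}$ and the first $p$ coordinates of the coins of the points in $(0,t]$, for some finite $p\geqslant2$. We require that only points of height at most $\Lambda$ are retained, for some finite \emph{bound} $\Lambda\geqslant1$. The \emph{standard rule} retains the points of height at most $1$ and labels them by the first $k$ binary digits of $z_2$.
\end{definition}

Call a law of $N$ \emph{admissible} if $N$ has intensity $\psi(N^t,x)$ on $(0,\infty)$ under it. Coins are always added independently. We use three standard facts; see \cite{J75,B81,DVJ08}.
\begin{enumerate}
\item[(F1)] A marked point process with a deterministic intensity in some filtration is a Poisson process, independent of the initial $\sigma$-field.
\item[(F2)] There is a Borel kernel $h\mapsto\Q_h$ that gives, under every admissible law, the conditional law of $N_{(0,\infty)}$ given $N_{(-\infty,0]}=h$. For almost every $h$, its restriction to a bounded interval is absolutely continuous with respect to the Poisson law with mean measure $\dd t\,\nu(\dd x)$.
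\item[(F3)] Admissibility is preserved by mixtures. It is also preserved by shifting to a stopping time $\sigma$ and conditioning on an event of $\cG_\sigma$ on which $\sigma<\infty$.
\end{enumerate}
A rule on $(0,T]$ is \emph{exact} if, under every admissible law, its output is Poisson and independent of $N_{(-\infty,0]}$, and hence of $\cG_0$. The standard rule is exact by (F1).

\begin{definition}[\textsc{Scheme}]
A \emph{scheme} consists of a length $T>0$, an exact rule $\Phi$ on $(0,T]$, and a set $S=S(N)\subset\R$. The set $S$ is a Borel, shift-equivariant function of $N$, its elements are at least $T$ apart, and $S\cap(-\infty,t]$ is determined by $N_{(-\infty,t]}$. The scheme applies $\Phi$, shifted by $s$, on each \emph{block} $(s,s+T]$ with $s\in S$, and the standard rule elsewhere. Its \emph{restart at $a$} acts on $(a,\infty)$ in the same way, but uses only the blocks with $s\geqslant a$.
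\end{definition}

The restart at $a$ uses no coins from $(-\infty,a]$. It agrees with the scheme on $(a+T,\infty)$.

\begin{lemma}\label{lem:scheme}
Under every admissible law, the output of a restart at $a\geqslant0$ is Poisson and independent of $\cG_a$. Under $\PP$, the output of a scheme is Poisson on $\R$.
\end{lemma}

\begin{lemma}\label{lem:blocks}
For all $T>0$ and $\varepsilon\in(0,1)$ there is a set $S$ as above whose rate $\rho$ under $\PP$ satisfies $1-\varepsilon\leqslant\rho T\leqslant1$. The Palm law
\[
\Q:=\rho^{-1}\,\E\sum_{s\in S\cap(0,1]}\delta_{\theta_sN}
\]
is admissible. If $\zeta$ is a random measure on $\R$ that is an equivariant function of the points and coins, then for every interval $I\subset(0,T]$,
\begin{equation}\label{eq:campbell}
\E\,\zeta\big((0,1]\cap(S+I)\big)=\rho\,\E_\Q\,\zeta(I).
\end{equation}
\end{lemma}

Both lemmas are proved in the Appendix.

\section{Replacing the Coins}\label{sec:hash}

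In this section and the next, we fix an admissible law $\Q$, and $\E$ denotes expectation under $\Q$. We also fix a window $I=(a,a+n]$ with $a>0$, and the output $M_0$ of some rule on $(0,a]$. Put
\[
O:=(N_{(-\infty,0]},M_0),\qquad V:=N_{(0,a]}.
\]
We think of $O$ as known to an observer of the output, while $V$ is partly hidden. For a random labelled subset $K$ of $N_I$, define
\[
\err(K):=\big\|\law(O,K)-\law(O)\otimes\Pi_I\big\|,
\]
where $\|\cdot\|$ is the total mass of the absolute value of a signed measure. For a Borel set $B$ of triples (past, mark, label), let $K[B]$ be the number of points $(t,x,l)\in K$ with $(N^t,x,l)\in B$.

Take a scheme whose rule has bound $\Lambda_0$, and let $\Lambda\geqslant\Lambda_0$. A \emph{seed} is a sequence $\xi=(\xi_1,\xi_2,\dots)$ of coin values. Let $K^\xi$ be the output on $I$ of the restart at $a$, run with modified coins: the $i$-th point of $N_I$ uses $\xi_i$ if $\lambda\leqslant\Lambda$ at that point, and its true coin otherwise.

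Every point of $K^\xi$ has true height at most $\Lambda$. This is automatic where $\lambda\leqslant\Lambda$, and elsewhere the true coin is used. Hence $K^{g(V)}$ is the output of a rule with bound $\Lambda$, for every Borel map $g$ into the seeds.

If $\Xi$ is an independent uniform seed, the modified coins are again independent and uniform. So $K^\Xi$ has the same joint law with $N$ as the restart. By Lemma~\ref{lem:scheme}, it is Poisson and independent of $\cG_a$.

\begin{lemma}\label{lem:hash}
Let $G$ be the event that at least one point of $V$ is rejected in $M_0$. Let $\delta\in(0,1)$, and suppose that $\Q(G^c)\leqslant\delta^2/4$. Then for every $B$ there is a Borel map $g$ such that
\[
\err(K^{g(V)})\leqslant\delta,\qquad \E K^{g(V)}[B]\geqslant\E K^\Xi[B]-\delta\Lambda mn.
\]
\end{lemma}

\begin{proof}
We first show that the measure $\Q(G,\,V\in\cdot\mid O)$ is almost surely non-atomic. Consider the reference law under which $N_{(-\infty,0]}$ has its actual law, $V$ is an independent Poisson process with mean measure $\dd t\,\nu(\dd x)$, and each point is independently rejected with probability $1/2$ or else labelled uniformly. Given $V$, each of the finitely many patterns of decisions has positive reference probability. So, by (F2), the actual law of $(O,V)$ is absolutely continuous with respect to the reference law. Under the reference law, the rejected points form a Poisson process independent of $O$, whose law has the empty set as its only atom. This proves the claim.

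For a finite partition $(A_i)$ of the range of $V$, put $q_i(O):=\Q(G,\,V\in A_i\mid O)$. Embed the range of $V$ in $[0,1]$ and use dyadic partitions. The claim and bounded convergence then show that $\E(\sum_iq_i^2)^{1/2}$ can be made arbitrarily small.

Choose $g$ at random by setting $g=\Xi_i$ on $A_i$, where the $\Xi_i$ are independent uniform seeds. Write $\mathbf E$ for expectation over these seeds, and $R_g$ for the law of $(O,K^{g(V)})$ given the seeds. On averaging, $g(V)$ is an independent uniform seed. Therefore
\begin{equation}\label{eq:mean}
\mathbf ER_g=\law(O)\otimes\Pi_I,\qquad \mathbf E\,\E K^{g(V)}[B]=\E K^\Xi[B].
\end{equation}

Given all points and true coins, $K^\Xi$ has finitely many possible values. Let $w(\cdot)$ be its conditional probability mass function, so that $w(K^\Xi)>0$ almost surely. For $\eta>0$ define the measures
\[
R_{i,\xi}(\cdot):=\Q\big(G,\ V\in A_i,\ w(K^\xi)\geqslant\eta,\ (O,K^\xi)\in\cdot\,\big).
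\]
For $F\geqslant0$ we have
\[
F(O,K^\xi)\,\mathbf 1\{w(K^\xi)\geqslant\eta\}\leqslant\eta^{-1}\sum_{y}w(y)F(O,y).
\]
It follows that
\[
\int F\,\dd R_{i,\xi}\leqslant\eta^{-1}\,\E\big[\mathbf 1_G\mathbf 1\{V\in A_i\}F(O,K^\Xi)\big].
\]
Since $K^\Xi$ is Poisson and independent of $\cG_a$, the measure $R_{i,\xi}$ has a density at most $q_i/\eta$ with respect to $\law(O)\otimes\Pi_I$. We take these densities jointly measurable in $\xi$.

At each point, the density of $\sum_iR_{i,\Xi_i}$ is thus a sum of independent terms, with standard deviation at most $\eta^{-1}(\sum_iq_i^2)^{1/2}$. The remainder $R_g-\sum_iR_{i,\Xi_i}$ is a positive measure whose mean mass is at most $\Q(G^c)+\Q(w(K^\Xi)<\eta)$. With \eqref{eq:mean}, this gives
\[
\mathbf E\,\err(K^{g(V)})\leqslant2\Q(G^c)+2\Q\big(w(K^\Xi)<\eta\big)+\eta^{-1}\E\Big(\sum_iq_i^2\Big)^{1/2}.
\]
Choosing first $\eta$ and then the partition, we make the right-hand side at most $\delta^2$.

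By Markov's inequality, $\err(K^{g(V)})\leqslant\delta$ outside a set of seeds of probability at most $\delta$. Moreover, $0\leqslant\E K^{g(V)}[B]\leqslant\Lambda mn$ for all seeds. By the second identity in \eqref{eq:mean}, some choice of seeds satisfies both required inequalities.
\end{proof}

\section{Fixed-Point Correction}\label{sec:fix}

We now turn a nearly Poisson output into an exactly Poisson one. In this section, $C$ denotes finite constants that depend only on $\Lambda$, $m$ and $n$.

Let $K$ be the output on $I$ of a rule with bound $\Lambda$, and write $K_{<t}:=K_{(a,t)}$. Let $\alpha(t,x,l)$ be its $\cG$-intensity with respect to $\dd t\,\nu(\dd x)\,\dd l$. A bar denotes the average over $l$, so that $\bar\alpha\leqslant\Lambda$.

Conditional expectations below are taken on the product of the probability space with $I\times E$. We condition on the $\sigma$-field $\cP$ generated by $(t,x,O,K_{<t})$. Every $\cP$-measurable function is a Borel function of these variables, and so is predictable. Changing it on a null set almost surely leaves its values at the points of $N$ unchanged. The intensity seen by the observer is
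\[
r(t,x,l):=\E[\alpha(t,x,l)\mid\cP].
\]

\begin{lemma}\label{lem:tv}
We have $\E\iiint|r-1|\,\dd l\,\dd\nu\,\dd t\leqslant C\err(K)^{1/2}$.
\end{lemma}

\begin{proof}
Let $H:=\operatorname{sign}(r-1)$, viewed as a Borel function of $(t,x,l,O,K_{<t})$. Set
\[
F(O,K):=\sum_{(t,x,l)\in K}H-\iiint H\,\dd l\,\dd\nu\,\dd t.
\]
Under $\law(O,K)$, the mean of $F$ is the quantity to be bounded. Under $\law(O)\otimes\Pi_I$, it is zero. Also $|F|\leqslant|K|+mn$, and under both laws $|K|$ is stochastically dominated by a Poisson variable of mean $\Lambda mn$. Apply the Cauchy--Schwarz inequality to the absolute value of the difference of the two laws.
\end{proof}

\begin{proposition}\label{prop:repair}
There is a rule with bound $\Lambda$ whose output $M$ on $I$ satisfies
\[
\err(M)=0,\qquad \E|M\triangle K|\leqslant C\err(K)^{1/4}.
\]
\end{proposition}

\begin{proof}
We first add points so that the observer's total intensity is at least one, and then remove or relabel the surplus. Let $K$ use the first $p$ coordinates of the coins.

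\emph{Step 1: the fixed point.} Call a point of $N_I$ \emph{spare} if it has height at most $1$ and is rejected in $K$. The points of height at most $1$ have intensity exactly $1$. Hence the $\cG$-intensity $\gamma(t,x)$ of the spare points satisfies
\begin{equation}\label{eq:spare}
(1-\bar\alpha)^+\leqslant\gamma\leqslant1.
\end{equation}
For a $\cP$-measurable function $b$ with values in $[0,1]$, let $\tau_b$ be the time of the first spare point with $z_{p+1}<b(t,x)$, or $\infty$ if there is none. Define
\begin{align*}
Z_b(t)&:=\mathbf 1\{\tau_b\geqslant t\},\qquad \gamma_b:=\E[Z_b\gamma\mid\cP],\\
D_b&:=(1-\bar r)^++\Lambda\,\E[1-Z_b\mid\cP].
\end{align*}
Consider the map $b\mapsto\min\{1,D_b/\gamma_b\}$, with value $1$ where $\gamma_b=0$. Increasing $b$ decreases $Z_b$ and $\gamma_b$, and increases $D_b$, so the map is increasing. Its iterates from $b_0=0$ therefore increase to a limit $b$, and they satisfy $b_{j+1}\gamma_{b_j}=\min\{\gamma_{b_j},D_{b_j}\}$. As $N_I$ is finite, $\tau_{b_j}=\tau_b$ for all large $j$. Passing to the limit gives
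\begin{equation}\label{eq:fixed}
b\,\gamma_b=\min\{\gamma_b,D_b\}.
\end{equation}

Write $\tau=\tau_b$ and $Z=Z_b$. The $\cG$-intensity of the point at $\tau$ is $Zb\gamma$. By \eqref{eq:fixed} and Lemma~\ref{lem:tv}, for $t\in I$,
\[
\Q(\tau\leqslant t)=\E\int_a^t\!\!\int_E b\,\gamma_b\,\dd\nu\,\dd s
\leqslant C\err(K)^{1/2}+\Lambda m\int_a^t\Q(\tau\leqslant s)\,\dd s.
\]
Gronwall's inequality yields
\begin{equation}\label{eq:tau}
\Q(\tau<\infty)\leqslant C\err(K)^{1/2}.
\end{equation}

\emph{Step 2: adding points.} Let $K'$ follow $K$ before $\tau$, and the standard rule from $\tau$ onwards, including the point at $\tau$. This is again a rule with bound $\Lambda$. Its $\cG$-intensity $\alpha'$ satisfies
\[
\bar\alpha'-1=Z(\bar\alpha+b\gamma-1).
\]
By \eqref{eq:spare}, $\E[Z(1-\bar\alpha)\mid\cP]\leqslant\gamma_b$. Moreover,
\[
\E[Z(1-\bar\alpha)\mid\cP]=1-\bar r+\E[(1-Z)(\bar\alpha-1)\mid\cP]\leqslant D_b.
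\]
These two bounds and \eqref{eq:fixed} give $\E[Z(\bar\alpha+b\gamma-1)\mid\cP]\geqslant0$.

On $\{Z(t)=1\}$ we have $K'_{<t}=K_{<t}$. So for every bounded Borel $H\geqslant0$,
\begin{multline*}
\E\iint H(t,x,O,K'_{<t})(\bar\alpha'-1)\,\dd\nu\,\dd t\\
=\E\iint H(t,x,O,K_{<t})\,Z(\bar\alpha+b\gamma-1)\,\dd\nu\,\dd t\geqslant0.
\end{multline*}
Thus the observer's intensity $r'$ of $K'$ satisfies $\bar r'\geqslant1$. We choose a version for which this holds everywhere.

The expected number of points of height at most $\Lambda$ in $I$ after $\tau$, given $\cG_\tau$, is at most $\Lambda mn$. Hence, by \eqref{eq:tau},
\begin{equation}\label{eq:Kprime}
\begin{split}
\E|K'\triangle K|&\leqslant2(1+\Lambda mn)\,\Q(\tau<\infty)\leqslant C\err(K)^{1/2},\\
\err(K')&\leqslant\err(K)+2\,\Q(\tau<\infty)\leqslant C\err(K)^{1/2}.
\end{split}
\end{equation}

\emph{Step 3: removing the surplus.} At a point $(t,x,l)$ of $K'$, write $r'_l=r'(t,x,l)$ and randomize using $z_{p+2}$, as follows. Leave the point unchanged with probability $\min\{1,1/r'_l\}$. Otherwise, give it the label $l'$ with probability
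\[
\frac{(1-r'_{l'})^+}{\sum_{l''}(r'_{l''}-1)^+},
\]
and reject it with the remaining probability. These probabilities sum to at most one because $\bar r'\geqslant1$. If the denominator vanishes, then $r'_l=1$ for all $l$ and nothing is changed. Call the result $M$. The overall probabilities $\Gamma(l,l')$ of passing from $l$ to $l'$ are functions of $(t,x,O,K'_{<t})$, and
\[
\sum_lr'_l\,\Gamma(l,l')=1\qquad\text{for every }l'.
\]

Let $H\geqslant0$ be a Borel function of $(t,x,l',O,M_{<t})$. Given $N$, the coins up to time $a$, and the first $p+1$ coordinates of the coins in $I$, the variables $z_{p+2}$ in $I$ are independent and uniform. Averaging $H$ over them gives a function $\widetilde H$ of $(t,x,l',O,K'_{<t})$, while $\alpha'$ and $\Gamma$ do not involve them. Therefore
\begin{align*}
\E\sum_{(t,x,l')\in M}H
&=\E\iiint\widetilde H\sum_l\alpha'(t,x,l)\,\Gamma(l,l')\,\dd l'\,\dd\nu\,\dd t\\
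&=\E\iiint\widetilde H\sum_lr'_l\,\Gamma(l,l')\,\dd l'\,\dd\nu\,\dd t
=\E\iiint H\,\dd l'\,\dd\nu\,\dd t.
\end{align*}
So $M$ has intensity $1$ in the filtration generated by $O$ and $M$, and $\err(M)=0$ by (F1).

The expected number of points changed in this step is $\E\iiint(r'-1)^+\,\dd l\,\dd\nu\,\dd t$. By Lemma~\ref{lem:tv} and \eqref{eq:Kprime}, this is at most $C\err(K)^{1/4}$. Together with the first line of \eqref{eq:Kprime} and $\err(K)\leqslant2$, this completes the proof.
\end{proof}

\section{Convergence to a Deterministic Rule}\label{sec:conv}

We return to the stationary law $\PP$. For jointly stationary labelled subsets $M,M'$ of $N$, put
\[
\rate(M):=\E|M_{(0,1]}|,\qquad \rate_B(M):=\E M_{(0,1]}[B],
\]
and let $d(M,M'):=\rate(M\triangle M')$. The next result makes a scheme nearly deterministic while nearly preserving any prescribed feature of it.

\begin{proposition}\label{prop:improve}
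Let $N$ be a strict source, $M$ the output of a scheme, $B$ a Borel set of triples, and $\varepsilon_0>0$. There are a scheme with output $M'$ and a deterministic rule $\varphi'$, both with label set $L$, such that
\[
d(M',\varphi'[N])\leqslant\varepsilon_0,\qquad \rate_B(M')\geqslant\rate_B(M)-\varepsilon_0.
\]
\end{proposition}

\begin{proof}
Let the given scheme have block length $T_0$ and bound $\Lambda_0$. Fix $\varepsilon\in(0,1/4)$.

\emph{Step 1: parameters.} We make the following choices, in this order.
\begin{enumerate}
\item[(i)] Take $n\geqslant\max\{1,T_0/\varepsilon\}$.
\item[(ii)] Take $\Lambda\geqslant\Lambda_0$ so large that $N_{[-n,n]}$ contains a point with $\lambda>\Lambda$ with probability at most $\varepsilon^2$.
\item[(iii)] Take $\delta\in(0,1)$ with $C\delta^{1/4}\leqslant\varepsilon n$ and $\delta\Lambda m\leqslant\varepsilon$, where $C$ is the constant of Proposition~\ref{prop:repair}.
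\item[(iv)] Take an integer $J\geqslant1/\varepsilon$, and put $T:=Jn$ and $J_0:=\lceil\varepsilon J\rceil$. Choose $J$ so large that, with probability at least $1-\delta^2/8$, every subinterval of $[-T,T]$ of length $\varepsilon T$ contains a point of height greater than $1$.
\item[(v)] Take $S$, $\rho$ and $\Q$ from Lemma~\ref{lem:blocks}, for this $T$ and $\varepsilon$.
\end{enumerate}
To justify (iv), note that the points of height greater than $1$ have intensity $\lambda-1$. By strictness, there is almost surely such a point in $(0,\infty)$. By stationarity, the probability of failure in (iv) is at most $4/\varepsilon$ times the probability that $(0,\varepsilon T/2]$ contains no such point. This tends to zero as $T\to\infty$.

Let $\beta$ be the $\Q$-probability that $(0,J_0n]$ contains no point of height greater than $1$. By \eqref{eq:campbell}, $\rho T\beta$ is the $\PP$-probability that time $0$ lies in a block whose initial part of length $J_0n$ contains no such point. Hence $\rho T\beta\leqslant\delta^2/8$, and so $\beta\leqslant\delta^2/4$.

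\emph{Step 2: the new rule.} We define a rule on $(0,T]$, working under $\Q$. On $(0,J_0n]$, use the standard rule. Then treat the windows $I_j:=(jn,(j+1)n]$, for $J_0\leqslant j<J$, in succession.

For the window $I_j$, let $M_0$ be the output already constructed on $(0,jn]$. It rejects at least one point with probability at least $1-\beta$. Apply Lemma~\ref{lem:hash} to the given scheme, obtaining $K_j=K^{g(V)}$. Then apply Proposition~\ref{prop:repair} to $K_j$, obtaining the output $M'_j$ on $I_j$.

The restart at $jn$ agrees with $M$ on $I_j^\circ:=(jn+T_0,(j+1)n]$. So (iii) gives
\begin{equation}\label{eq:window}
\E_\Q|M'_j\triangle K_j|\leqslant\varepsilon n,\qquad
\E_\Q M'_j[B]\geqslant\E_\Q M_{I_j^\circ}[B]-2\varepsilon n.
\end{equation}

Under $\Q$, each $M'_j$ is Poisson and independent of $N_{(-\infty,0]}$ and the earlier output. Hence the whole output on $(0,T]$ is Poisson under $\Q_h$, for $\Q$-almost every $h$. On the Borel set of histories $h$ where this fails, replace the rule by the standard rule. The resulting rule is exact by (F2), has bound $\Lambda$, and is unchanged $\Q$-almost surely. Together with $T$ and $S$, it forms a scheme. Let $M'$ be its output.

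\emph{Step 3: the deterministic rule.} Let $K_j^-$ be the part of $K_j$ that lies strictly before the first point of $N_{I_j}$ with $\lambda>\Lambda$. Its decisions use only the seed $g(V)$, so each is a function of the past of $N$ and the current mark. Let $\varphi'$ follow $K_j^-$ on each window $s+I_j$ with $s\in S$, and reject all other points. This is a deterministic rule, because $S\cap(-\infty,t)$ is determined by $N_{(-\infty,t)}$.

Let $F_j$ be the event that $N_{I_j}$ contains a point with $\lambda>\Lambda$. Then
\[
|M'_j\triangle K_j^-|\leqslant|M'_j\triangle K_j|+|K_j|\mathbf 1_{F_j}
\leqslant2|M'_j\triangle K_j|+|M'_j|\mathbf 1_{F_j}.
\]
The count $|M'_j|$ is a Poisson variable of mean $mn$. By \eqref{eq:window} and the Cauchy--Schwarz inequality,
\[
\E_\Q|M'_j\triangle K_j^-|\leqslant2\varepsilon n+(m+\sqrt m)\,n\,\Q(F_j)^{1/2}.
\]
By \eqref{eq:campbell} and (ii), $\rho n\sum_j\Q(F_j)\leqslant\varepsilon^2$. Since $\rho nJ\leqslant1$, it follows that $\rho n\sum_j\Q(F_j)^{1/2}\leqslant\varepsilon$.

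The set of times outside all windows $s+I_j$ is predictable. It has density $1-\rho n(J-J_0)\leqslant3\varepsilon$, and $M'$ follows the standard rule there. Summing with \eqref{eq:campbell}, we obtain
\[
d(M',\varphi'[N])\leqslant(4m+\sqrt m+2)\,\varepsilon.
\]

Similarly, the set of times outside all intervals $s+I_j^\circ$ is predictable, and by (i) it has density at most $4\varepsilon$. The total $\cG$-intensity of $M$ is at most $\Lambda_0m$. Therefore, by \eqref{eq:campbell} and \eqref{eq:window},
\[
\rate_B(M')\geqslant\rho\sum_j\big(\E_\Q M_{I_j^\circ}[B]-2\varepsilon n\big)
\geqslant\rate_B(M)-(4\Lambda_0m+2)\,\varepsilon.
\]
Taking $\varepsilon$ small enough proves both claims.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $N$ be a strict $\nu$-source. There is a deterministic rule $\varphi$ with labels in $[0,1]$ such that $\varphi[N]$ is a Poisson process on $\R\times E\times[0,1]$ with mean measure $\dd t\,\nu(\dd x)\,\dd u$.
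\end{theorem}

\begin{proof}
We construct schemes with outputs $M_k$ and deterministic rules $\varphi_k$, both with labels in $\{0,1\}^k$, such that $d(M_k,\varphi_k[N])\leqslant2^{-k}$. For $k=1$, apply Proposition~\ref{prop:improve} to the scheme with $S=\emptyset$. Write $\pi_j$ for truncation of labels to $j$ digits, with $\pi_j\dagger=\dagger$.

Suppose that $M_k$ and $\varphi_k$ have been constructed. Inside the blocks, append a fair digit to each label, using a coordinate of the coin that the rule does not use. Outside the blocks, use the standard rule with $k+1$ digits. This gives a scheme with output $\widetilde M_k$ satisfying $\pi_k\widetilde M_k=M_k$. Let
\[
B:=\{(h,x,l):\pi_kl=\varphi_k(h,x)\},
\]
so that $\rate_B(\widetilde M_k)=\rate(M_k\cap\varphi_k[N])$. Apply Proposition~\ref{prop:improve} to $\widetilde M_k$ and $B$, with $\varepsilon_0=2^{-k-1}$, to obtain $M_{k+1}$ and $\varphi_{k+1}$.

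By Lemma~\ref{lem:scheme}, both $M_k$ and $M_{k+1}$ have rate $m$. Hence
\begin{align*}
d(\pi_kM_{k+1},\varphi_k[N])&=m+\rate(\varphi_k[N])-2\rate_B(M_{k+1})\\
&\leqslant d(M_k,\varphi_k[N])+2^{-k}\leqslant2^{1-k}.
\end{align*}
Truncation does not increase $d$, so $d(\pi_k\varphi_{k+1}[N],\varphi_k[N])\leqslant2^{2-k}$.

These bounds are summable. By the Borel--Cantelli lemma, almost surely $\pi_k\varphi_{k+1}=\varphi_k$ at every point of $N$ in a given bounded interval, for all large $k$. Define $\varphi$ to be the limit in $\{0,1\}^{\mathbb N}\cup\{\dagger\}$ wherever this stabilization occurs, and $\dagger$ elsewhere. Then $\varphi$ is a deterministic rule.

Fix $j$ and a bounded interval. On that interval, $\pi_j\varphi[N]=\pi_jM_k$ with probability tending to one as $k\to\infty$. By Lemma~\ref{lem:scheme}, each $\pi_jM_k$ is Poisson with uniform labels in $\{0,1\}^j$. Thus the same holds for $\pi_j\varphi[N]$, for every $j$. Reading the labels as binary expansions completes the proof.
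\end{proof}

Strictness cannot be dropped. If $\lambda=1$, a Poisson output of rate $m$ must retain every point, and its labels would have to be independent of $N$.

\section{Applications}\label{sec:appl}

Dropping the labels in Theorem~\ref{thm:main} gives the following consequence. In the non-strict case, one simply retains every point.

\begin{corollary}\label{cor:poisson}
Every ergodic $\nu$-source can be thinned by a deterministic rule to a Poisson process with mean measure $\dd t\,\nu(\dd x)$. In particular, a Poisson process on $\R$ can be thinned to any lower rate by a deterministic, shift-equivariant and non-anticipating map.
\end{corollary}

For Hawkes processes, the rate so obtained is the best possible.

\begin{corollary}
Let $N$ be the stationary Hawkes process of Example~\ref{ex:hawkes}, and put $m=\mu_1+\dots+\mu_d$. A deterministic rule, which sees only times and types, thins $N$ to independent Poisson processes with rates $\mu_1,\dots,\mu_d$. Conversely, if the event times of $N$ contain a homogeneous Poisson process in any coupling, then its rate is at most $m$.
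\end{corollary}

\begin{proof}
We use the cluster representation of \cite{HO74}; see \cite[Section~2]{KLM21} for the version with random jump sizes. Immigrants of type $j$ arrive in a Poisson process of rate $\mu_j$ and start independent clusters of finite mean size. In particular $N$ is ergodic, and the first claim follows from Corollary~\ref{cor:poisson}.

Let $\mathcal C_j$ be the set of event times in a cluster started at time $0$ by an immigrant of type $j$. The number of clusters that meet $(0,t]$ is Poisson, with mean at most
\[
\sum_{j=1}^d\mu_j\Big(t+\E\sum_{c\in\mathcal C_j}\min\{c,t\}\Big)=mt+o(t),
\]
by dominated convergence. So $\PP(N_{(0,t]}=\emptyset)\geqslant e^{-mt-o(t)}$. If $N$ contains a Poisson process of rate $m'$, this probability is at most $e^{-m't}$. Hence $m'\leqslant m$.
\end{proof}

The labels allow other outputs as well.

\begin{corollary}
Suppose that a deterministic rule produces a process $Y$ from the Poisson process with mean measure $\dd t\,\nu(\dd x)\,\dd u$, where $(x,u)$ is the mark. Then every strict $\nu$-source can be thinned by a deterministic rule to a process whose times and labels are distributed as those of $Y$.
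\end{corollary}

\begin{proof}
The past of $\varphi[N]$ is a Borel function of the past of $N$, so the two rules can be composed.
\end{proof}

For example, splitting $[0,1]$ into intervals yields any finite number of independent Poisson streams with total rate $m$. One also obtains every stationary renewal process whose hazard rate lies in $[c,m]$ for some $c>0$. To do so, retain a point if $um$ is at most the hazard rate at the current age. Points with $um\leqslant c$ are always retained, so the age is determined by the past.

Finally, the rule need not be told the parameters of the source.

\begin{corollary}
Let $(\PP_\vartheta)$ be a measurable family of strict $\nu$-sources with finite mean rates. For any prior on $\vartheta$, a single deterministic rule satisfies the conclusion of Theorem~\ref{thm:main} for almost every $\vartheta$.
\end{corollary}

\begin{proof}
After passing to an equivalent prior, we may assume that the mixture has finite mean rate. It is then a $\nu$-source by the argument of Remark~\ref{rem:version}. For a source of finite mean rate, strictness is equivalent to $\lim_t|N_{(0,t]}|/t>m$ almost surely. This follows from the ergodic theorem and the strong law for a counting process relative to its compensator. So the mixture is strict.

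Apply Theorem~\ref{thm:main} to the mixture. The laws of $\varphi[N]$ under the $\PP_\vartheta$ are stationary, and they average to the Poisson law. That law is ergodic, so almost all of them are equal to it.
\end{proof}

\section{Conclusions}\label{sec:concl}

We have shown that a lower bound on the stochastic intensity suffices for exact Poisson thinning without coins and without knowledge of the future. For Hawkes processes, this thinning reaches the largest total rate that any procedure can achieve.

The result is an existence theorem: the rule is obtained as a limit and may depend on the whole past. We do not know whether a finite, random part of the past suffices. We also do not control the law of the rejected points. In particular, we leave open whether the splitting of one Poisson process into two, as in \cite{HLS11}, has a non-anticipating version.

\appendix
\section{Additional Proofs}

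\begin{proof}[Proof of Lemma~\ref{lem:scheme}]
Let $M$ be the output of the restart. Let $f\geqslant0$ be a bounded Borel function on $(a,\infty)\times E\times L$ with bounded time support. For a time interval $I$, put
\[
W_I:=\exp\Big(-\sum_{(t,x,l)\in M_I}f(t,x,l)+\int_I\iint(1-e^{-f})\,\dd l\,\dd\nu\,\dd t\Big).
\]
These variables are uniformly bounded, and they multiply over adjacent intervals. It suffices to show that $\E[W_{(a,\infty)}\mid\cG_a]=1$.

The successive elements $s_1<s_2<\cdots$ of $S\cap[a,\infty)$ are stopping times, and only boundedly many blocks meet the support of $f$. By (F3) and exactness, the output on $(s_i,s_i+T]$ is conditionally Poisson given $\cG_{s_i}$. Hence $\E[W_{(s_i,s_i+T]}\mid\cG_{s_i}]=1$ on $\{s_i<\infty\}$.

Between blocks, and before the first block, $M$ follows the standard rule, whose output has $\cG$-intensity $1$. Optional stopping of its exponential martingale shows that the factor for each such stretch has conditional mean one, given the $\sigma$-field at its start. Successive conditioning proves the first claim.

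The law $\PP$ is admissible and stationary, and a scheme agrees with its restart at $a$ on $(a+T,\infty)$. This gives the second claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
For $\eta>0$, call the time of a point of $N$ a \emph{marker} if the preceding point is less than $\eta$ earlier. Under $\PP$, the standard rule extracts a Poisson process from $N$, so the markers are almost surely unbounded below. Define
\[
S:=\{R+jT:\ R\text{ a marker},\ j\geqslant1,\ \text{no marker in }(R,R+jT]\}.
\]
This set is equivariant, and $S\cap(-\infty,t]$ is determined by $N_{(-\infty,t]}$. An element generated by $R$ precedes every later marker, and an element generated by a later marker $R'$ is at least $R'+T$. So the elements of $S$ are at least $T$ apart.

If $[-T,0)$ contains no marker, then time $0$ lies in a block generated by the last marker before $0$. Hence
\[
0\leqslant1-\rho T\leqslant\PP\big([-T,0)\text{ contains a marker}\big).
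\]
The right-hand side tends to zero as $\eta\downarrow0$, because $N$ is locally finite with distinct times.

The law $\Q$ is a mixture of the laws of $\theta_{s_i}N$ given $\{s_i\leqslant1\}$, where the $s_i$ are the successive positive elements of $S$. It is therefore admissible by (F3). Since $S$ does not depend on the coins, these remain independent and uniform under the Palm law. As the intervals $s+I$ are disjoint, \eqref{eq:campbell} is Campbell's formula.
\end{proof}

\end{document}
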